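\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{{\mathbb R}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\ga}{{\gamma}}
\newcommand{\de}{{\delta}}
\newcommand{\De}{{\Delta}}
\newcommand{\la}{{\lambda}}
\newcommand{\s}{{\sigma}}
\newcommand{\vp}{{\varphi}}
\newcommand{\p}{{\partial}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{A polynomial bound in the semialgebraic Hauptvermutung}
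\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ and $L$ be simplicial complexes of dimension $n$ with at most $D$ simplices, and let $f:|K|\to|L|$ be a semialgebraic homeomorphism described by polynomials whose degrees add up to at most $D$. We show that $K$ and $L$ have isomorphic subdivisions with at most $D^{2^{O(n^2)}}$ simplices, and that the resulting PL homeomorphism can be chosen isotopic to $f$. A bound polynomial in $D$ also holds in every sharply o-minimal structure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A semialgebraic set has \emph{complexity} at most $D$ if it is a Boolean combination of sign conditions on a list of polynomials whose degrees add up to at most $D$. The complexity of a map is that of its graph. For a map $f:|K|\to|L|$ of finite simplicial complexes, we use the intrinsic form of this definition: for all simplices $\s\in K$ and $\tau\in L$, the part of the graph in $\s\times\tau$ should be cut out of $\s\times\tau$ by a set of complexity at most $D$. Isotopies are treated likewise, in $[0,1]\times\s\times\tau$.

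For example, if the graph of $f$ is described by $s$ polynomials of degree at most $d$, then $f$ has complexity at most $sd$, whatever the dimensions of the spaces containing $K$ and $L$.

Homeomorphic polyhedra need not be PL homeomorphic \cite{Mi}, but semialgebraically homeomorphic polyhedra are, by the \emph{semialgebraic Hauptvermutung} of Shiota and Yokoi \cite{SY}. This article answers the question of how far the two complexes have to be subdivided.

\begin{theorem}\label{thm:main}
Let $K$ and $L$ be simplicial complexes of dimension $n$ with at most $D$ simplices, $D\geq2$. Suppose there is a semialgebraic homeomorphism $f:|K|\to|L|$ of complexity at most $D$. Then $K$ and $L$ have isomorphic subdivisions with at most $D^{E_n}$ simplices, where $E_n=2^{cn^2}$ and $c$ is an absolute constant.
\end{theorem}

We say that a PL homeomorphism $g:|K|\to|L|$ has \emph{size} at most $N$ if it is a simplicial isomorphism between subdivisions of $K$ and $L$ with at most $N$ simplices. Such a map has complexity $O(nN)$. So, in fixed dimension, the least algebraic and the least combinatorial complexity of a homeomorphism between two complexes are polynomially related. The same is true in every semialgebraic isotopy class, by the following stronger form of Theorem \ref{thm:main}. This is the form that we prove by induction.

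\begin{theorem}\label{thm:isotopy}
Under the hypotheses of Theorem \ref{thm:main}, there is a semialgebraic isotopy of homeomorphisms $f_t:|K|\to|L|$, $0\leq t\leq1$, of complexity at most $D^{E_n}$, such that
\begin{enumerate}
\item $f_0=f$, and $f_1$ is a PL homeomorphism of size at most $D^{E_n}$;
\item $f_t(A)=f(A)$ for all $t$, whenever both $A$ and $f(A)$ are subcomplexes.
\end{enumerate}
\end{theorem}

The exponent in Theorem \ref{thm:isotopy} has to grow at least linearly with $n$ (Example \ref{ex:lower}); we do not determine its true order. In Section \ref{sec:rec}, we deduce a bound of the same form for the number of stellar moves needed to pass from $K$ to $L$. We also obtain polynomial bounds for homeomorphisms definable in a sharply o-minimal structure, in particular for restricted sub-Pfaffian homeomorphisms.

Effectiveness in this subject was studied by Acquistapace, Benedetti and Broglia \cite{ABB}. They showed that, in dimension at least $5$, there is no recursive bound in terms of the number of simplices alone, even for PL balls. Coste \cite{Co} proved that there is a recursive bound once the complexity of $f$ is taken into account (see \cite[Section 4]{De} for both statements). We know of no earlier explicit bound valid in all dimensions. Shiota extended the qualitative theorem to o-minimal structures \cite{Sh1}, \cite{Sh2}. The proofs in \cite{SY} and \cite{Sh1} depend on the Cairns--Whitehead approximation theorem, and that in \cite{Sh2} on triangulation of functions.

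Our proof uses none of these results. Since the size of a composite of PL homeomorphisms can be exponential in the number of factors, we need to get from $K$ to $L$ in very few steps. We show that a suitable projection of the graph of $f$ to $\IR^{n-1}$ determines a PL structure, with bounds (Section \ref{sec:adapted}). Two projections that differ in one coordinate determine the same structure (Sections \ref{sec:bands} and \ref{sec:direction}), and $O(n)$ exchanges of coordinates lead from a projection of $K$ to a projection of $L$ (Section \ref{sec:exchange}).

Several ingredients are classical. Lemma \ref{lem:exist} adapts the usual proof of the triangulation theorem \cite{BPR}, \cite{vdD}. The use of the Alexander trick, once the cells are known to be PL balls, is as in \cite{Sh2}. The cells of Section \ref{sec:direction}, which are convex in two coordinate directions, can be compared with the semi-monotone sets of \cite{BGV}.

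\section{Complexity bounds}\label{sec:bounds}

All sets and maps are semialgebraic, all maps are continuous, and all complexes are finite. A map is \emph{finite} if its fibres are finite. \emph{Generic} means outside a nowhere dense semialgebraic set. A \emph{ball} is a set $C$ together with a \emph{parametrization}, i.e., a homeomorphism from a simplex onto $C$. We write $C^\circ$ and $\p C$ for its interior and boundary as a manifold.

A \emph{triangulation} of a compact set $X$ is a homeomorphism $h:|K|\to X$. The images of the simplices of $K$ are called the simplices of $h$. We say that $h$ is \emph{compatible} with a set $A$ if $A\cap X$ is a union of open simplices of $h$.

\subsection{Semialgebraic sets}
We use the following standard estimates; see \cite[Chapters 5 and 11]{BPR} and \cite[Theorem 4.5]{Ba}.

\begin{theorem}\label{thm:standard}
Consider at most $D$ subsets $S_i$ of $\IR^m$, each of complexity at most $D$. There is a bound $D'=D^{2^{O(m)}}$ with the following properties.
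\begin{enumerate}
\item There is a cylindrical decomposition of $\IR^m$, compatible with the $S_i$, with at most $D'$ cells, each of complexity at most $D'$. Hence $D'$ bounds the number and complexity of the connected components of the $S_i$, and the complexity of any set defined from them by a prenex formula in $m$ variables.
\item If $S_1$ is compact, it has a triangulation compatible with the $S_i$, of complexity at most $D'$ and with at most $D'$ simplices.
\end{enumerate}
\end{theorem}

Regarding the complexity of the homeomorphism in (2), recall that the proof of \cite[Theorem 5.43]{BPR} builds it by $m$ successive linear interpolations between sections of a cylindrical decomposition. On each simplex it is therefore given by a formula in $O(m)$ variables, to which (1) applies.

For $0\neq e\in\IR^n$, let $\pr_e:\IR^n\to\IR^n/\IR e\cong\IR^{n-1}$ denote the projection.

\begin{lemma}\label{lem:basic}
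\emph{(1)} If $W\subset\IR^n$ and $\dim W<n$, then $\pr_e$ is finite on $W$ for generic $e$.

\emph{(2)} Let $\vp:X\to\IR^m$ be finite, with $X$ compact, and let $C\subset\IR^m$ be a ball. Every section of $\vp$ over $C^\circ$ extends to a section over $C$.
\end{lemma}

\begin{proof}
(1) is the good directions lemma \cite[Chapter 7, (4.2)]{vdD}. For (2), note that a point of $\p C$ has arbitrarily small neighbourhoods whose intersections with $C^\circ$ are connected. The set of limit values of the section at this point is therefore nonempty and connected. It lies in a finite fibre, so it is a single point.
\end{proof}

\subsection{Polyhedra}
A \emph{cell complex} means a complex of convex polytopes. If it has $N$ cells and dimension at most $n$, it can be triangulated without new vertices \cite[2.9]{RS}, and so with at most $N^{n+1}$ simplices. An arrangement of $r$ hyperplanes in $\IR^m$ has at most $(2r+1)^m$ cells. Any complex of dimension at most $n$ can be realized in $\IR^{2n+1}$.

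\begin{lemma}\label{lem:pl}
Consider simplicial complexes of dimension at most $n$ with at most $N$ simplices, $N\geq2$. There is a bound $N'=N^{2^{O(n)}}$ with the following properties.
\begin{enumerate}
\item Let $g:|K|\to|L|$ be a homeomorphism. Suppose $|K|$ is a union of at most $N$ simplices, each lying in a simplex of $K$ and mapped affinely into a simplex of $L$. Then $g$ has size at most $N'$.
\item A composite of $r$ PL homeomorphisms of size at most $N$ has size at most $N^{r(n+1)}$.
\item Suppose $\pi:|K|\to|M|$ maps every simplex affinely onto a subcomplex of $M$. Then $\pi$ is a simplicial map to $M$ from a subdivision of $K$ with at most $N'$ simplices.
\item If $\pi:|K|\to\IR^{n-1}$ is affine on simplices, then $\pi$ is simplicial with respect to a subdivision of $K$ and a linear triangulation of its image, both with at most $N'$ simplices.
\end{enumerate}
\end{lemma}

\begin{proof}
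(1) Realize $K$ in $\IR^{2n+1}$, cut out each of the given simplices by at most $2n+2$ hyperplanes, and triangulate the cells of this arrangement that lie in $|K|$.

(2) Triangulate the complex of cells $\s_1\cap g_1^{-1}(\s_2)\cap(g_2g_1)^{-1}(\s_3)\cap\cdots$, where $\s_i$ runs over a subdivision on which the $i$'th map $g_i$ is simplicial.

(3) The cells $\s\cap\pi^{-1}(\mu)$, $\s\in K$, $\mu\in M$, form a cell complex whose vertices map to vertices of $M$. Triangulate it without new vertices.

(4) Cut out the polytopes $\pi(\s)$ by hyperplanes, triangulate the cells of the arrangement that lie in the image, and apply (3).
\end{proof}

\subsection{Small and moderate data}\label{subsec:small}
From here to the end of \S\ref{subsec:proof}, we fix $n\geq1$ and $D\geq2$, and assume that Theorem \ref{thm:isotopy} holds in dimensions less than $n$, with exponent $E_{n-1}\geq1$. We call a number
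\[
\text{\emph{small} if it is at most } D^{2^{O(n)}},\qquad
\text{\emph{moderate} if it is at most } D^{2^{O(n)}E_{n-1}}.
\]
The implied constants are absolute. They increase from one construction to the next, but only an absolutely bounded number of constructions will be performed in succession.

All spaces will have dimension $O(n)$; in particular, we realize simplicial complexes in $\IR^{2n+1}$. A set or map is small if its complexity is small, and a ball is small if its parametrization is small. A family is small if it has a small number of members, all small. A triangulation is small if both its complexity and its number of simplices are small.

By Theorem \ref{thm:standard} and Lemma \ref{lem:pl}, small data remain small, and moderate data remain moderate, under the operations in those statements. This includes taking closures, composites and inverses. It also includes taking the locus where a set is not a $C^1$ submanifold, or the critical locus of a map. Indeed, these loci are Boolean combinations of $2^{O(n)}$ sets defined by formulas in $O(n)$ variables, obtained by considering the coordinate projections and partial derivatives one at a time.

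\begin{definition}\label{def:equiv}
Let $h:|K|\to X$ and $h':|K'|\to X$ be triangulations compatible with a family $\cA$ of closed subsets of $X$. They are \emph{equivalent relative to} $\cA$ if there is an isotopy $f_t:|K|\to|K'|$ of moderate complexity, such that $f_0=h'^{-1}h$, $f_1$ is PL of moderate size, and $h'f_th^{-1}$ maps every member of $\cA$ onto itself.
\end{definition}

\begin{lemma}\label{lem:ind}
\emph{(1)} Two small triangulations of a set of dimension less than $n$ are equivalent relative to any family of closed sets with which both are compatible.

\emph{(2)} If $h_0,\ldots,h_r$ are small triangulations, $r=O(n)$, and consecutive ones are equivalent relative to $\cA$, then so are $h_0$ and $h_r$.
\end{lemma}

\begin{proof}
(1) is the inductive hypothesis. For (2), let $f^i_t$ be the isotopy relating $h_{i-1}$ to $h_i$, and put $g_i=f^i_1$. The composites $g_i\cdots g_1$ have moderate size, by Lemma \ref{lem:pl}(2). Concatenate the isotopies $(h_r^{-1}h_i)\circ f^i_t\circ(g_{i-1}\cdots g_1)$, $i=1,\ldots,r$. Each is a composite of three maps of moderate complexity.
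\end{proof}

\section{Adapted triangulations}\label{sec:adapted}

\begin{definition}
A \emph{presentation} of a small compact set $X\subset\IR^m$ is a small finite map $\vp=(p,u):X\to\IR^{n-1}\times\IR$, together with a small closed set $Z\subset X$, such that $p$ is finite on $Z$ and $\vp:X\setminus Z\to\IR^n$ is a local homeomorphism.

A triangulation $h:|K|\to X$ is \emph{adapted to} $p$, with \emph{base} $k:|M|\to p(X)$, if $k$ is a triangulation and $\pi:=k^{-1}ph$ is simplicial. We call it small if both $h$ and $k$ are small.
\end{definition}

We can always enlarge $Z$ by a small closed set on which $p$ is finite. The fibres of $p$ have dimension at most $1$. So either $\pi$ is injective on a given simplex, which we then call \emph{horizontal}, or it identifies exactly two vertices, and we call the simplex \emph{vertical}.

\begin{lemma}\label{lem:exist}
Let $(\vp,Z)$ be a presentation of $X$. Let $\cA$ be a small family of closed subsets of $Z$, and $\cB$ a small family of subsets of $\IR^{n-1}$. Then $X$ has a small triangulation adapted to $p$ and compatible with $Z$ and $\cA$, whose base is compatible with $\cB$.
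\end{lemma}

\begin{proof}
Put $W=\vp(Z)$, and add $Z$ and $\vp^{-1}(W)$ to $\cA$. The map $p$ is finite on $\vp^{-1}(W)$. Over any connected subset of $\IR^n\setminus W$, $\vp$ is a proper local homeomorphism, hence a finite covering (possibly empty).

Take a cylindrical decomposition of $\IR^{n-1}\times\IR\times\IR^m$ compatible with the sets $\{(\vp(z),z):z\in A\}$, $A\in\cA$. Triangulate a cube $Q\supset p(X)$ compatibly with $\cB$ and with the induced cells of $\IR^{n-1}$. Over each open simplex $S^\circ$, the set $W$ is a disjoint union of graphs of functions $\xi$. Moreover, $\vp^{-1}(W)$ is a disjoint union of sections of $p$ over $S^\circ$, each lying over one of these graphs, and each contained in or disjoint from every $A\in\cA$.

Extend each $\xi$ to $S$ by Lemma \ref{lem:basic}(2), and then to $Q$ by Hausdorff's extension formula
\[
\xi(y)=\min_{y'\in S}\Big(\xi(y')+\frac{|y-y'|}{\dist(y,S)}-1\Big),\qquad y\notin S.
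\]
Adjoin two constants $\pm R$, where $R$ exceeds $|u|$ and all $|\xi|$. We get a small family of functions $\xi_i$ on $Q$.

Triangulate $Q$ again, compatibly with the previous simplices and all sets $\{\xi_i\leq\xi_j\}$, and let $k:|M|\to Q$ be the barycentric subdivision of this triangulation. Let $\widetilde\xi_i$ be the function which is affine on the simplices of $M$ and equals $\xi_i\circ k$ at the vertices. On an open simplex, $(\xi_i-\xi_j)\circ k$ has constant sign. The corresponding weak inequality holds at all vertices, and the sign itself is attained at one vertex, because of the barycentric subdivision. Therefore $\widetilde\xi_i-\widetilde\xi_j$ has the same sign as $(\xi_i-\xi_j)\circ k$ everywhere.

The graphs of the $\widetilde\xi_i$ over the simplices of $M$, and the regions between consecutive graphs, form a cell complex $P$. There is a small homeomorphism
\[
H:|P|=|M|\times[-R,R]\longrightarrow Q\times[-R,R]
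\]
which covers $k$, takes the graph of $\widetilde\xi_i$ to that of $\xi_i$, and is affine on the vertical segments between consecutive graphs.

For every cell $\s$ of $P$, the set $H(\s^\circ)$ is contained in $W$ or disjoint from $W$. In either case, each connected component of $\vp^{-1}(H(\s^\circ))$ maps homeomorphically onto $H(\s^\circ)$. Call these components \emph{sheets}. By Lemma \ref{lem:basic}(2), the closure of a sheet maps homeomorphically onto $H(\s)$, so it is a union of sheets, one over each open face of $\s$. Every member of $\cA$ is a union of sheets.

Choose an interior point of each cell of $P$ lying over the barycentre of the projection of that cell. The resulting derived subdivision of $P$ projects simplicially to the barycentric subdivision of $M$. It lifts to a triangulation of $X$, with one simplex for each chain of closed sheets. On each simplex, this triangulation is the inverse of the restriction of $H^{-1}\vp$ to a closed sheet. It is therefore small, and it has the required properties.
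\end{proof}

A homeomorphism that preserves one-dimensional fibres can be straightened by linear interpolation.

\begin{lemma}\label{lem:linear}
Let $\pi:K\to M$ be a simplicial map with fibres of dimension at most $1$. Let $P$ be a cell complex, and let $\rho:|P|\to|M|$ be affine on each cell. Suppose $f:|K|\to|P|$ is a homeomorphism such that $\rho f=\pi$, and $f^{-1}(\s)$ is a subcomplex for every cell $\s$. Let $g$ be the map which is affine on the simplices of $K$ and agrees with $f$ at the vertices. Then $f_t=(1-t)f+tg$, $0\leq t\leq1$, is a homeomorphism $|K|\to|P|$ taking $f^{-1}(\s)$ onto $\s$, for every $\s$.
\end{lemma}

\begin{proof}
Each simplex of $K$ is mapped by $f$ into a cell. By convexity, $f_t$ maps $f^{-1}(\s)$ into $\s$, and $\rho f_t=\pi$. It is enough to show that $f_t:f^{-1}(\s)\to\s$ is bijective for every $\s$. For then $f_t$ is onto, and it is injective because the intersection of two cells is a cell or is empty.

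If $\rho$ is injective on $\s$, then $f_t=f$ on $f^{-1}(\s)$. Otherwise, choose an affine function $\ell$ such that $(\rho,\ell)$ is injective on $\s$. A nonempty fibre $\s_y$ of $\rho|_\s$ is a segment or a point, and its endpoints lie in faces on which $\rho$ is injective. Hence $f_t=f$ at the endpoints of $J=f^{-1}(\s_y)$. Since $\ell f$ is strictly monotone on $J$, it remains to show that $\ell g$ is strictly monotone on $J$ in the same sense.

If $J$ is not a point, it is a finite union of segments $\tau_y=\tau\cap\pi^{-1}(y)$, where $\tau\subset f^{-1}(\s)$ is a simplex with exactly two vertices $w,w'$ identified by $\pi$. The endpoints $z(y),z'(y)$ of $\tau_y$ satisfy
\[
z'(y)-z(y)=\la(y)(w'-w),
\]
where $\la(y)$ is the barycentric coordinate of $y$ at $\pi(w)$. The function $\ell f(z'(y))-\ell f(z(y))$ is continuous and nonzero on the convex set $\{y\in\pi(\tau):\la(y)>0\}$, which contains $\pi(w)$. So it has the same sign as
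\[
\la(y)\big(\ell f(w')-\ell f(w)\big)=\ell g(z'(y))-\ell g(z(y)).
\]
This proves the assertion on each $\tau_y$, and hence on $J$.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $(\vp,Z)$ be a presentation of $X$. Any two small triangulations of $X$ adapted to $p$ are equivalent relative to any family of closed sets with which both are compatible.
\end{proposition}

\begin{proof}
Enlarge $Z$ by the horizontal simplices of both triangulations. Lemma \ref{lem:exist} gives a small adapted triangulation $h':|K'|\to X$ compatible with these simplices, whose base $k':|M'|\to p(X)$ is compatible with the simplices of both given bases. Let $h:|K|\to X$, with base $k:|M|\to p(X)$, be either of the given triangulations. It suffices to show that $h'$ is equivalent to $h$ relative to the simplices of $h$. Write $\pi:K\to M$ and $\pi':K'\to M'$ for the simplicial maps.

First, $h'$ is compatible with the simplices of $h$. Indeed, an open simplex of $h'$ lies over an open simplex $S^\circ$ of $k$. If it does not lie in a horizontal simplex of $h$, it lies in the union of the open vertical simplices of $h$ over $S^\circ$. These are disjoint and open in $p^{-1}(S^\circ)$, so it lies in one of them.

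Apply Lemma \ref{lem:ind}(1) to $k'$ and $k$, relative to the simplices of $k$. We get an isotopy $\theta_t$ of $|M|$, of moderate complexity, which starts at the identity and preserves every simplex, such that $\psi:=\theta_1k^{-1}k'$ is PL of moderate size. In barycentric coordinates, define a lift $\widetilde\theta_t$ to $|K|$ by
\[
\widetilde\theta_t(z)_w=z_w\,\frac{\theta_t(y)_{\pi(w)}}{y_{\pi(w)}},\qquad y=\pi(z),
\]
where $w$ runs over the vertices of $K$, and the right-hand side is $0$ if $y_{\pi(w)}=0$. This is continuous, because $z_w\leq y_{\pi(w)}$, and $\theta_t(y)_v=0$ exactly when $y_v=0$. The inverse of $\widetilde\theta_t$ is the lift of $\theta_t^{-1}$. So $\widetilde\theta_t$ is an isotopy of moderate complexity which starts at the identity, preserves every simplex of $K$, and covers $\theta_t$.

The homeomorphism $f=\widetilde\theta_1h^{-1}h'$ satisfies $\pi f=\psi\pi'$. By Lemma \ref{lem:pl}(3), $\psi\pi'$ is a simplicial map from a moderate subdivision of $K'$ to a subdivision of $M$. Lemma \ref{lem:linear}, with $P=K$ and $\rho=\pi$, now continues the isotopy $\widetilde\theta_th^{-1}h'$ to a PL homeomorphism of moderate size.
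\end{proof}

\section{Bands}\label{sec:bands}

Let $B\subset\IR^j$ be a ball of dimension $j$. A \emph{band} over $B$ is a set
\[
\{(y,s)\in B\times\IR:\ \al(y)\leq s\leq\be(y)\},
\]
where $\al\leq\be$ are functions on $B$, and $\al<\be$ on $B^\circ$.

We use the following model. Let $\De\subset\IR^j$ be a $j$-simplex with $0$ in its interior, and let $\de_0\geq0$ be a function on $\p\De$. For $\omega\in\p\De$ and $0\leq r\leq1$, put $\de(r\omega)=1-r+r\de_0(\omega)$, and set
\begin{equation}\label{eq:model}
T=\{(y,s)\in\De\times\IR:\ |s|\leq\de(y)\}.
\end{equation}
(If $j=0$, take $T=[-1,1]$.) The function
\[
\nu(r\omega,s)=\max\big(r,\ |s|+r-r\de_0(\omega)\big),\qquad r\geq0,
\]
is continuous on $\IR^{j+1}$, positively homogeneous of degree $1$, and positive away from $0$. We have $T=\{\nu\leq1\}$. So $T$ is the cone with vertex $0$ over $\p T=\{\nu=1\}$, and radial rescaling identifies $T$ with a simplex.

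\begin{lemma}\label{lem:ball}
A band over a $j$-ball $B$ is a $(j+1)$-ball, with interior $\{y\in B^\circ,\ \al<s<\be\}$. It is a small ball if $B$, $\al$ and $\be$ are small.
\end{lemma}

\begin{proof}
Identify $B$ with $\De$, and take $\de_0=(\be-\al)|_{\p\De}$. Then $\de$ and $\be-\al$ have the same zeros, so the map from the band to $T$ which is affine and increasing on each vertical segment is a homeomorphism.
\end{proof}

Let $h$ be a triangulation of $X$ compatible with a ball $C$. We say that $C$ is \emph{conical for} $h$ if there is a PL homeomorphism of moderate size from $h^{-1}(C)$ onto a simplicial cone, which takes $h^{-1}(\p C)$ onto the base of the cone.

\begin{lemma}\label{lem:cone}
Let $(\vp,Z)$ be a presentation of $X$. Suppose that $\vp=(p,u)$ maps $C\subset X$ homeomorphically onto a band over a small ball $B\subset\IR^{n-1}$. Then $C$ is conical for every small triangulation $h$ adapted to $p$ and compatible with $C$.
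\end{lemma}

\begin{proof}
The base $k$ of $h$ is compatible with $B=p(C)$. Apply Lemma \ref{lem:ind}(1) to the restriction of $k$ and the parametrization of $B$. We get a PL homeomorphism $\psi:k^{-1}(B)\to\De$ of moderate size. Put $\pi=\psi k^{-1}ph:h^{-1}(C)\to\De$.

Over an open simplex of $k$, the subcomplex $h^{-1}(C)$ is a product, compatibly with its open simplices. Hence $\{\al=\be\}$ is a union of simplices of $k$, and the upper and lower endpoints of the fibres of $\pi$ form two subcomplexes of $h^{-1}(C)$.

The set $F=\psi k^{-1}(\{\al=\be\})$ lies in $\p\De$, and it is a subcomplex of a moderate subdivision of $\p\De$. Pass to the barycentric subdivision. Let $\de_0$ be affine on its simplices, equal to $0$ at the vertices in $F$ and to $1$ at the others. The zero set of $\de_0$ is $F$, and $\de$ is affine on the cones with vertex $0$ over these simplices. The graphs of $\pm\de$ over the simplices of this cone complex, and the regions between them, form a moderate cell complex $P$ whose support is the model $T$ of \eqref{eq:model}.

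Let $f:h^{-1}(C)\to T$ be the homeomorphism which covers $\pi$, and which on each fibre is an increasing affine function of $u\circ h$. By Lemma \ref{lem:pl}, there is a moderate subdivision of $h^{-1}(C)$ that $\pi$ maps simplicially to a subdivision of the cone complex. The inverse image under $f$ of each cell of $P$ is then a subcomplex. Lemma \ref{lem:linear} gives a homeomorphism $g:h^{-1}(C)\to T$ that is affine on the simplices of this subdivision.

Finally, $\p T$ is a subcomplex of $P$, and $T$ is the cone over a moderate triangulation of $\p T$. With respect to this cone, $g$ has moderate size, by Lemma \ref{lem:pl}(1). Like any homeomorphism of balls, $g$ takes boundary to boundary.
\end{proof}

\begin{lemma}\label{lem:alex}
Suppose $X=X_0\cup C_1\cup\cdots\cup C_r$, where $X_0$ is closed, $\dim X_0<n$, and the $C_j$ form a small family of small $n$-balls with disjoint interiors and $C_j\cap X_0=\p C_j$. Let $\cA$ be a family of closed sets, each of which is the union of a subset of $X_0$ and some of the $C_j$. Let $h,h'$ be small triangulations compatible with $X_0$, the $C_j$ and $\cA$. If every $C_j$ is conical for both, then $h$ and $h'$ are equivalent relative to $\cA$.
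\end{lemma}

\begin{proof}
By Lemma \ref{lem:ind}(1), the restrictions of $h$ and $h'$ to $X_0$ are equivalent relative to the sets $\p C_j$ and $A\cap X_0$, $A\in\cA$. Let $g_0:h^{-1}(X_0)\to h'^{-1}(X_0)$ be the resulting PL homeomorphism. Extend $g_0$ over each $h^{-1}(C_j)$ by coning, using the two conical structures. By Lemma \ref{lem:pl}(1),(2), the extension $g$ has moderate size.

Put $\theta=h'gh^{-1}$. We are given an isotopy of $X_0$ from the identity to $\theta|_{X_0}$. Use the parametrizations to identify each $C_j$ with a simplex containing $0$ in its interior, and extend the isotopy radially to an isotopy $\theta_t$ of $X$. Then $\eta=\theta_1^{-1}\theta$ is the identity on $X_0$. Join the identity to $\eta$ by Alexander's isotopy, given on $C_j$ by $\eta_t(z)=t\eta(z/t)$ for $z\in tC_j$, $t>0$, and $\eta_t(z)=z$ otherwise. The isotopy $\theta_t$ followed by $\theta_1\eta_t$ joins the identity to $\theta$. It has moderate complexity, and preserves every $C_j$ and every $A\cap X_0$.
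\end{proof}

\section{Change of direction}\label{sec:direction}

Let $K$, $L$ and $f$ be as in Theorem \ref{thm:isotopy}, with $K$ and $L$ realized in $\IR^{2n+1}$. From now on, $X\subset\IR^{4n+2}$ is the graph of $f$. It is a small set, with small triangulations
\[
h_K(x)=(x,f(x)),\qquad h_L(y)=(f^{-1}(y),y).
\]
Let $\cA$ be the family of all simplices of $h_K$ and of $h_L$. Let $Z_0$ be the union of the members of $\cA$ of dimension less than $n$, and the set of points at which $X$ is not an $n$-dimensional $C^1$ submanifold. Then $Z_0$ is small and closed, and $\dim Z_0<n$. For $A\in\cA$, the set $A\setminus Z_0$ is open and closed in $X\setminus Z_0$. So a triangulation compatible with $Z_0$ and with the sets $A\cap Z_0$ is compatible with $\cA$.

Let $V$ be the space of polynomials of degree at most $n$ on $\IR^{4n+2}$. We regard the elements of $V^n$ as maps $X\to\IR^n$; they are all small.

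\begin{definition}\label{def:type}
A map $\vp\in V^n$ is \emph{admissible} if it is finite on $X$. In this case, $Z(\vp)$ denotes the union of $Z_0$ and the critical locus of $\vp|_{X\setminus Z_0}$. A vector $0\neq e\in\IR^n$ is \emph{good} for $\vp$ if $p=\pr_e\circ\vp$ is finite on $Z(\vp)$. A triangulation \emph{of type} $(\vp,e)$ is a small triangulation of $X$ adapted to $p$ and compatible with $\cA$.
\end{definition}

The set $Z(\vp)$ is small and closed. It has dimension less than $n$, by the rank theorem and finiteness of $\vp$. Hence a generic $e$ is good, by Lemma \ref{lem:basic}(1). If $e$ is good, then $(\vp,Z(\vp))$ is a presentation, in linear coordinates for which $e$ is the last basis vector. By Lemma \ref{lem:exist} and Proposition \ref{prop:unique}, triangulations of type $(\vp,e)$ exist, and any two of them are equivalent relative to $\cA$.

\begin{proposition}\label{prop:direction}
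If $e_1$ and $e_2$ are good for an admissible map $\vp$, then triangulations of types $(\vp,e_1)$ and $(\vp,e_2)$ are equivalent relative to $\cA$.
\end{proposition}

\begin{proof}
If $n=1$, the two types coincide, so we assume $n\geq2$. It is enough to compare a given good vector $e$ with a generic vector $e'$, since we can then choose $e'$ generic for both $e_1$ and $e_2$. We will cut $X$ into balls which are bands in both directions $e$ and $e'$.

\medskip\noindent
\textbf{Step I. Choice of $e'$.} Put $W=\vp(Z(\vp))$. For a good vector $e$, let $Y(e)$ be the set of points of $W$ at which $W$ is not a $C^1$ hypersurface transverse to $e$. This set is compact. Since $\pr_e$ is finite on $W$, the rank theorem gives $\dim Y(e)\leq n-2$.

Apply Lemma \ref{lem:basic}(1) to $W\subset\IR^n$ and to $\pr_e(Y(e))\subset\IR^{n-1}$. We see that a generic $e'$ is good and independent of $e$, and that the projection along the plane spanned by $e,e'$ is finite on $Y(e)$. Choose linear coordinates $(q,a,b)\in\IR^{n-2}\times\IR\times\IR$ such that $e'=\p/\p a$ and $e=\p/\p b$. The two projections of $X$ to be compared are
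\[
p=(q,a)\circ\vp,\qquad p'=(q,b)\circ\vp.
\]

We claim that $q$ is finite on $Y:=Y(e)\cup Y(e')$. Near a point of $W\setminus Y(e)$, the set $W$ is a $C^1$ graph $b=\be(q,a)$, and $Y(e')$ is given by $\p\be/\p a=0$. If a fibre of $q$ contained infinitely many points of $Y(e')\setminus Y(e)$, it would contain an arc of them. This arc would be a segment in $W$ parallel to $e'$, which is impossible because $e'$ is good.

\medskip\noindent
\textbf{Step II. Decomposition of $X$.} Let $Y'$ be the projection of $Y$ to the $(q,a)$-space. Take a cube in $\IR^{n-2}$ containing $q(\vp(X))$, and a small triangulation of it such that $Y'$ is a disjoint union of graphs over each open simplex. Let $\Sigma$ be the union of the simplices of dimension less than $n-2$. Put
\[
G=W\cup(Y'\times\IR),\qquad X_0=\vp^{-1}\big(G\cup(\Sigma\times\IR^2)\big).
\]
Then $X_0$ is small and closed, $\dim X_0<n$, and $Z(\vp)\subset X_0$.

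Let $S$ be a simplex of dimension $n-2$, and let $U$ be a component of $(S^\circ\times\IR)\setminus Y'$. Over $U$, the projection of $W$ is a proper local diffeomorphism. So $W$ is a disjoint union of graphs of $C^1$ functions on $U$, and there are none if $U$ is unbounded. Their derivatives with respect to $a$ do not vanish. Therefore every bounded component of $(S^\circ\times\IR^2)\setminus G$ has the form
\[
C^\circ=\{q\in S^\circ,\ \ \al(q)<a<\al'(q),\ \ \be(q,a)<b<\be'(q,a)\},
\]
where the graphs of $\al,\al'$ lie in $Y'$, and those of $\be,\be'$ lie in $W$.

By Lemma \ref{lem:basic}(2), $\al$ and $\al'$ extend to $S$. By Lemma \ref{lem:ball}, the band $B=\{q\in S,\ \al\leq a\leq\al'\}$ is a small ball with interior $U$. In the same way, $\be$ and $\be'$ extend to $B$, and the closure
\[
C=\{(q,a)\in B,\ \be\leq b\leq\be'\}
\]
of $C^\circ$ is a band over $B$ and a small ball with interior $C^\circ$.

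The map $\vp$ is a finite covering over every component of $(S^\circ\times\IR^2)\setminus G$. The covering is empty if the component is unbounded, and trivial if it is bounded. Let $C_1,\ldots,C_r$ be the closures of the components of $X\setminus X_0$. By Lemma \ref{lem:basic}(2), $\vp$ maps each $C_j$ homeomorphically onto one of the balls $C$, and $C_j\cap X_0=\p C_j$. Since $Z_0\subset X_0$, this decomposition and the family $\cA$ have the form required in Lemma \ref{lem:alex}.

\medskip\noindent
\textbf{Step III. $C$ is also a band in the direction $e'$.} The sign of $\p\be/\p a$ is constant on $U$. By continuity, $\be(q,\cdot)$ is monotone on $[\al(q),\al'(q)]$ for every $q\in S$, including $q\in\p S$. It is strictly monotone, because $W$ contains no segment parallel to $e'$. The same holds for $\be'$. Hence
\[
\ga(q)=\min_a\be(q,a),\qquad \ga'(q)=\max_a\be'(q,a)
\]
are attained at endpoints of $[\al(q),\al'(q)]$, and are continuous on $S$. They satisfy $\ga<\ga'$ on $S^\circ$. The slices of $C$ with $q$ fixed are connected, so the projection of $C$ to the $(q,b)$-space is
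\[
B'=\{q\in S,\ \ga\leq b\leq\ga'\}.
\]
By Lemma \ref{lem:ball}, $B'$ is a small ball.

By monotonicity, the fibre of $C$ over $(q,b)\in B'$ is an interval $\la(q,b)\leq a\leq\la'(q,b)$. For $q\in S^\circ$, the slice of $C^\circ$ is open, connected and dense in the slice of $C$, so it projects onto the open interval $(\ga(q),\ga'(q))$. Thus $\la<\la'$ on the interior of $B'$.

We have to check that $\la$ and $\la'$ are continuous on $B'$. Since $C$ is compact, $\la$ is lower and $\la'$ is upper semicontinuous. This gives continuity at the points where $\la=\la'$. Suppose that $\la(q_0,b_0)<a_0<\la'(q_0,b_0)$. Strict monotonicity gives
\[
\al(q_0)<a_0<\al'(q_0),\qquad \be(q_0,a_0)<b_0<\be'(q_0,a_0).
\]
So $(q,a_0,b)\in C$ for all $(q,b)\in B'$ near $(q_0,b_0)$. Letting $a_0$ tend to either end of the interval, we get the opposite semicontinuities. Hence $C$ is a band over $B'$.

\medskip\noindent
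\textbf{Step IV. Comparison.} Apply Lemma \ref{lem:exist} to $p$, with $Z=\vp^{-1}(W)$ and $\cB=\{Y',\Sigma\times\IR\}$. Apply it also to $p'$, with $Z=\vp^{-1}(G)$ and $\cB=\{\Sigma\times\IR\}$. This is legitimate because $q$ is finite on $Y'$, so that $p'$ is finite on $\vp^{-1}(G)$. In both cases, require compatibility with $Z_0$ and the sets $A\cap Z_0$, $A\in\cA$.

We obtain triangulations $h$ and $h'$ of types $(\vp,e)$ and $(\vp,e')$. Both are compatible with $X_0$, and therefore with the $C_j$. By Lemma \ref{lem:cone}, each $C_j$ is conical for $h$ (Step II) and for $h'$ (Step III). By Lemma \ref{lem:alex}, $h$ and $h'$ are equivalent relative to $\cA$.
\end{proof}

\section{Exchange of coordinates}\label{sec:exchange}

For $u\in V$ and $e\in\IR^n$, the maps $\vp$ and $\vp+ue$ have the same composite with $\pr_e$. This lets us replace one coordinate of $\vp$ without changing the adapted triangulations.

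\begin{lemma}\label{lem:exchange}
Let $\vp$ be admissible, and let $e$ be good for $\vp$.
\begin{enumerate}
\item For generic $u\in V$, the map $\vp+ue$ is admissible.
\item If $\vp+ue$ is admissible, then $e$ is good for it, and the types $(\vp,e)$ and $(\vp+ue,e)$ coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $e$ as the last basis vector, and write $\vp+ue=(p,v)$. As $u$ runs over $V$, so does $v$.

(1) A fibre $X_y$ of $p$ is a finite union of points and arcs. Choose a countable dense subset of each arc. If $v$ is not finite on $X_y$, it is constant on a subarc, so it takes the same value at $n+1$ of the chosen points. Polynomials of degree at most $n$ take arbitrary values at $n+1$ distinct points. Hence the set of such $v$ lies in a countable union of linear subspaces of codimension $n$. Being semialgebraic, it has codimension at least $n$. Since $y$ varies in $\IR^{n-1}$, the set of $v$ for which $(p,v)$ is not finite has codimension at least $1$.

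(2) On $X\setminus Z(\vp)$, the map $p$ is a submersion, and its fibres are $C^1$ curves. A point there is critical for $(p,v)$ if and only if the derivative of $v$ along the fibre vanishes. If a fibre had infinitely many such points, $v$ would be constant on an arc in it, contrary to admissibility. So $p$ is finite on $Z(\vp+ue)$. The last assertion is clear, since a type depends only on $p$.
\end{proof}

Say that $\vp_n$ is \emph{accessible} from an admissible map $\vp_0$ if there is a sequence
\[
\vp_i=\vp_{i-1}+u_ie_i,\qquad i=1,\ldots,n,
\]
such that every $\vp_i$ is admissible and $e_i$ is good for $\vp_{i-1}$.

\begin{lemma}\label{lem:meet}
Given two admissible maps, there is a map accessible from both.
\end{lemma}

\begin{proof}
Fix $\vp_0$. The sequences $(e_1,u_1,\ldots,e_n,u_n)$ satisfying the conditions above form a semialgebraic subset of $(\IR^n\times V)^n$. It is dense, since at each stage a generic $e_i$ is allowed, and then a generic $u_i$. The map
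\[
(e_1,u_1,\ldots,e_n,u_n)\longmapsto\vp_0+\sum_{i=1}^n u_ie_i\in V^n
\]
is polynomial and surjective. So the maps accessible from $\vp_0$ form a dense semialgebraic subset of $V^n$. Such a set contains a dense open set, and any two of them meet.
\end{proof}

\section{Recursive estimates and consequences}\label{sec:rec}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:isotopy}}\label{subsec:proof}
It is enough to prove Theorem \ref{thm:isotopy}.

\medskip\noindent
\emph{Base case $n=0$.} The map $f$ is already simplicial, and we can take $E_0=1$.

\medskip\noindent
\emph{Inductive step.} We keep the notation of Section \ref{sec:direction}. Let $\cA_0$ be the family of closed subsets of $X$ with which both $h_K$ and $h_L$ are compatible. Its members are unions of members of $\cA$, so equivalence relative to $\cA$ implies equivalence relative to $\cA_0$. Since $f=h_L^{-1}h_K$, we have to show that $h_K$ and $h_L$ are equivalent relative to $\cA_0$.

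Choose a linear map $\IR^{2n+1}\to\IR^n$ which is injective on each simplex of $K$. Its composite with $(x,y)\mapsto x$ is an admissible map $\vp_K$. For any good $e$, the map $\pr_e\circ\vp_K\circ h_K$ is affine on the simplices of $K$. By Lemma \ref{lem:pl}(4), a small subdivision of $h_K$ is adapted to $\pr_e\circ\vp_K$. By Proposition \ref{prop:unique}, $h_K$ is equivalent, relative to $\cA_0$, to every triangulation of type $(\vp_K,e)$. In the same way, using the coordinates $y$, we get an admissible map $\vp_L$ with the corresponding property for $h_L$.

By Lemma \ref{lem:meet}, some $\vp_n$ is accessible from both $\vp_K$ and $\vp_L$. Starting from $\vp_0=\vp_K$, Lemma \ref{lem:exchange}(2) and Proposition \ref{prop:direction} give a chain of equalities and equivalences of types
\[
(\vp_0,e_1)=(\vp_1,e_1)\sim(\vp_1,e_2)=(\vp_2,e_2)\sim\cdots=(\vp_n,e_n).
\]
There is a similar chain from $\vp_L$ to $\vp_n$, and one more application of Proposition \ref{prop:direction} joins the two. Altogether, $h_K$ and $h_L$ are joined by $O(n)$ equivalences between small triangulations. By Lemma \ref{lem:ind}(2), they are equivalent relative to $\cA_0$.

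The triangulations used in each link are constructed directly from $X$, $\cA$ and polynomial maps of degree at most $n$, and not from the output of the preceding link. So the constants in \S\ref{subsec:small} are indeed absolute. We conclude that Theorem \ref{thm:isotopy} holds in dimension $n$ with exponent $2^{cn}E_{n-1}$, where $c$ is an absolute constant. Since $cn+c(n-1)^2\leq cn^2$, we can take $E_n=2^{cn^2}$. \qed

\begin{example}\label{ex:lower}
\emph{A lower bound for the exponent.} Let $S\subset\IC^m$ be the boundary of a $2m$-simplex with $0$ in its interior, and let $r$ be the radial projection onto $S$. Let $K=L$ triangulate the cell complex $S\times S$, of dimension $n=4m-2$. Put $w=(x_1^d,\ldots,x_m^d)$, and
\[
f(x,y)=\big(x,\ r(|w|^2y-2\langle w,y\rangle w)\big),
\]
where $\langle\cdot,\cdot\rangle$ is the real inner product. Then $f$ is an involution. Its graph is given by linear equations, $2\times2$ minors and one inequality, so it has complexity $O(m^2d)$.

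Fix a vertex $y_0$ of $S$. As a map of the unit sphere of $\IC^m$, the reflection of a fixed vector in $w^\perp$ has degree $\pm2$ in $w$. So the second component of $f$ has degree $\pm2d^m$ on $S\times\{y_0\}$. The same is true of any PL homeomorphism $g$ homotopic to $f$. A generic point of $S$ has at most one inverse image in each simplex of $S\times\{y_0\}$ on which $g$ is simplicial. Hence $g$ has size at least $2d^m$. Letting $d\to\infty$, we see that any exponent in Theorem \ref{thm:isotopy} is at least $(n+2)/4$, for these $n$.
\end{example}

\subsection{Triangulations and stellar moves}

\begin{corollary}
Let $X\subset\IR^m$ be a compact semialgebraic set of dimension $n$. Any two triangulations of $X$ of complexity at most $D$, with at most $D$ simplices, have isomorphic subdivisions with at most $D^{2^{O(m+n^2)}}$ simplices.
\end{corollary}

\begin{proof}
The homeomorphism between the two complexes has complexity at most $D^{2^{O(m)}}$, by Theorem \ref{thm:standard}(1). Apply Theorem \ref{thm:main}.
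\end{proof}

A \emph{stellar move} is a stellar subdivision or its inverse.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, $K$ can be transformed into a complex isomorphic to $L$ by at most $D^{2^{O(n^2)}}$ stellar moves.
\end{corollary}

\begin{proof}
We follow the method of \cite{KP}, which uses two facts. The second barycentric subdivision of a linear triangulation of a convex polytope is shellable \cite[Theorem A]{AB}. A shellable ball with $r$ top-dimensional simplices can be transformed into the cone on its boundary by at most $r$ interior bistellar moves (\cite[Lemma 5.7]{Li}, with the count given in \cite[Section 2]{KP}). A bistellar move is a composite of at most two stellar moves.

Let $K''\cong L''$ be the second barycentric subdivisions of the subdivisions given by Theorem \ref{thm:main}. They have $N\leq D^{2^{O(n^2)}}$ simplices. Take the positive-dimensional simplices $\s$ of $K$ in order of decreasing dimension, and replace the shellable ball $K''|_\s$ by the cone on its boundary. When we reach $\s$, this ball is a full subcomplex of the current complex. The simplices meeting its interior are the joins of its interior simplices with a fixed complex, namely the order complex of the simplices of $K$ that properly contain $\s$. So the stellar moves in the interior of the ball extend to the whole complex.

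After at most $2N$ moves, we reach the barycentric subdivision of $K$, and at most $N$ further moves lead to $K$. The same applies to $L''$ and $L$.
\end{proof}

\subsection{Sharply o-minimal structures}
A sharply o-minimal structure is an o-minimal expansion of the real field in which definable sets are filtered by a \emph{format} and a \emph{degree}, subject to the axioms in \cite[Section 1]{BNZ}.

\begin{theorem}\label{thm:sharp}
Fix a sharply o-minimal structure. For every $F$, there is a polynomial $P_F$ with the following property. If $K$ and $L$ have at most $D$ simplices, and $f:|K|\to|L|$ is a definable homeomorphism of format $F$ and degree $D$, then $f$ is definably isotopic to a PL homeomorphism of size at most $P_F(D)$. The isotopy satisfies condition (2) of Theorem \ref{thm:isotopy}.
\end{theorem}

\begin{proof}
By the main theorem of \cite{BNZ}, we can change the filtration, at the cost of a bounded increase in format and a polynomial increase in degree, so that it has sharp cellular decomposition. Then both parts of Theorem \ref{thm:standard} hold for sets of format $F$ and degree $D$, with formats bounded in terms of $F$, and with numbers and degrees polynomial in $D$. Part (1) is sharp cellular decomposition together with the axioms, and part (2) is \cite[Theorem 6.1]{BNZ}.

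We repeat the induction on $n$, for all formats at once. Now ``small'' and ``moderate'' both mean that the format is bounded in terms of $F$ and $n$, and that degrees and numbers are polynomial in $D$. Apart from Theorem \ref{thm:standard}, the properties of semialgebraic sets that we used were dimension theory, $C^1$ cell decomposition and the good directions lemma. These hold in every o-minimal expansion of the real field \cite{vdD}, so the proof applies unchanged. Finally, $n\leq F$.
\end{proof}

The main theorem of \cite{BNZ} also applies to the filtration of restricted sub-Pfaffian sets introduced in \cite{BV}. So Theorem \ref{thm:sharp} holds for restricted sub-Pfaffian homeomorphisms, with a bound polynomial in the Pfaffian degree.

\begin{remark}
The inductive hypothesis enters in three places: for the bases in Proposition \ref{prop:unique}, for the ball $B$ in Lemma \ref{lem:cone}, and for $X_0$ in Lemma \ref{lem:alex}. Each time it is applied to small data, never to its own output. This is why the exponent is multiplied by $2^{O(n)}$ in passing from dimension $n-1$ to $n$, instead of being raised to a power.
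\end{remark}

\end{document}
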